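\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[An elementary proof of singularity of Furstenberg measure]{An elementary proof of singularity of Furstenberg measure for infinite covolume discrete subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple Lie group with Property (T). Lee--Tiozzo--van Limbeek (for symmetric walks) and Kim--Zimmer (in general) showed that a random walk on a Zariski-dense discrete subgroup of infinite covolume has singular hitting measure on the Furstenberg boundary. We give a short proof from the definition of Property (T) and the basic structure theory of $G$. It imports no decay estimate for matrix coefficients, uses no boundary theory of random walks, and needs no induction on the simple factors.
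\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a connected semisimple Lie group with finite center and without compact factors, and $P$ is a minimal parabolic subgroup. Let $\mu$ be a probability measure on $G$ whose support generates a countable Zariski-dense subgroup $\Gamma$. Exactly one probability measure $\nu$ on $G/P$ is \emph{$\mu$-stationary}, meaning that $\nu=\sum_\gamma\mu(\gamma)\,\gamma_*\nu$ \cite{Furstenberg,GR,GM}. It is the law of the limit point of the $\mu$-random walk, and is known as the \emph{Furstenberg measure}.

By discretizing Brownian motion, Furstenberg \cite{Furstenberg-BM} found random walks on lattices for which $\nu$ is absolutely continuous. These walks have infinite support, and this is expected to be necessary:

\begin{conjecture}[cf.\ Kaimanovich--Le Prince \cite{KLP}]
If $\mu$ has finite support and $\Gamma$ is discrete, then $\nu$ is singular with respect to Lebesgue measure.
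\end{conjecture}

Discreteness cannot be omitted \cite{BPS,Bourgain,BQ}. For $\mathrm{SL}(2,\mathbb R)$ the conjecture was recently proved by B\'enard \cite{Benard26} and, when $\supp\mu$ generates $\Gamma$ as a semigroup, independently by Kosenko--Tiozzo \cite{KT}. Bogachev \cite{Bogachev} has treated many cocompact lattices of higher-dimensional hyperbolic spaces.

In higher rank, the case of infinite covolume is addressed by the following theorem, which puts no finiteness or moment condition on $\mu$. Our purpose is to give it a simpler proof.

\begin{theorem}[Lee--Tiozzo--van Limbeek \cite{LTvL}, Kim--Zimmer \cite{KZ}]\label{thm:main}
Suppose that $G$ has Property (T) and that $\Gamma<G$ is discrete, Zariski-dense and of infinite covolume. Then for every symmetric probability measure $\mu$ whose support generates $\Gamma$, the Furstenberg measure $\nu$ and Lebesgue measure on $G/P$ are mutually singular.
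\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}
\item As in \cite{KZ}, symmetry plays no role in our proof. Zariski density can also be weakened; see Theorem \ref{thm:general}.
\item The proof in \cite{LTvL} combines double ergodicity of the Poisson boundary \cite{Kaimanovich} with Margulis' theorem on measurably proper actions \cite{Margulis}. The proof in \cite{KZ} combines conical convergence of the random walk \cite{Benard23} with a gap theorem for the growth indicator, following \cite{Corlette,Quint,LO}. Both rest on quantitative decay of matrix coefficients (see \cite{Cowling,Oh}), and both pass inductively to a quotient of $G$ in which the image of $\Gamma$ must be shown to be discrete and of infinite covolume.
\item We use none of these steps. The random walk enters only through the minimum principle (Proposition \ref{prop:rec}). The decay estimates are replaced by repeated use of the inequality that defines Property (T) (Proposition \ref{prop:volume}). All the factors of $G$ are handled at once, on $\Gamma\backslash G$ itself.
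\end{enumerate}
\end{remark}

\subsection*{Acknowledgments}
Several ideas below come from earlier work. The plan of playing recurrence of $\nu$-typical Weyl chambers against escape of Lebesgue-typical ones is that of \cite{KZ}, and is close to that of \cite{LTvL}. Proposition \ref{prop:rec} is a weak substitute for B\'enard's theorem \cite{Benard23}, and its proof uses the idea of Sullivan's shadow lemma \cite{Sullivan}. The subgroup $H$ of \S\ref{sec:nonrec} is the starting point of \cite[Lemma 3.5]{LTvL}; compare \cite[Proposition 4.1]{KZ}. When $H$ is trivial, Corollary \ref{cor:nonrec} and its deduction from summable decay go back to Margulis \cite{Margulis}. Lemma \ref{lem:words} combines the contraction behind Mautner's phenomenon with a crude form of shadowing from hyperbolic dynamics. The bound in Proposition \ref{prop:volume} is weaker than the known exponential one; what we contribute there is the direct proof.

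\section{Preliminaries}

Dividing by the finite center affects neither $G/P$ nor our hypotheses. So we assume from now on that $G$ is center-free, and hence is the direct product of its simple factors.

We use standard structure theory \cite[Chapters VI--VII]{Knapp}. Write $P=MAN$, and let $G=KA^+K$ be the corresponding Cartan decomposition, with $A^+$ the closed positive chamber. We have $\mathfrak g=\mathfrak n^-\oplus\mathfrak p$, where $\mathfrak n^-$ is the sum of the negative root spaces. The open Bruhat cell $\exp(\mathfrak n^-)P\subseteq G/P$ has full measure for the $K$-invariant (Lebesgue) probability measure $m_K$. For a root $\alpha$ and $a\in A$, we abbreviate $\alpha(\log a)$ to $\alpha(a)$.

Fix an inner product on $\mathfrak g$ for which the root space decomposition is orthogonal. Then
\begin{equation}\label{eq:contract}
\|\Ad(a)Y\|\le\|Y\|,\qquad \|\Ad(a^{-1})Z\|\le\|Z\|\qquad(a\in A^+,\ Y\in\mathfrak n^-,\ Z\in\mathfrak p).
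\end{equation}
Since $MA$ centralizes $A$, it follows that $a^{-1}pa$ stays bounded as $a$ ranges over $A^+$ and $p$ over a compact subset of $P$. Let $B_r\subseteq G$ be the closed ball of radius $r$ about $e$ for the associated left-invariant Riemannian metric. It is compact and symmetric, $B_rB_{r'}\subseteq B_{r+r'}$, and $\exp Y\in B_{\|Y\|}$.

\begin{definition}
Let $L$ be a nontrivial product of simple factors of $G$. For $a\in A^+$ put
\[
\ell(a):=\max\{\alpha(a):\alpha\text{ is a simple root of }L\}.
\]
Given a discrete subgroup $\Gamma<G$, we call $x\in\Gamma\backslash G$ \emph{$L$-recurrent} if there are $a_j\in A^+$ such that $\ell(a_j)\to\infty$ and the points $xa_j$ stay in a compact subset of $\Gamma\backslash G$.
\end{definition}

For a simple root $\alpha$, let $G_\alpha$ be the simple factor to which it belongs. Let $\mathfrak u_\alpha^+$ (resp.\ $\mathfrak u_\alpha^-$) be the sum of the root spaces of those roots in which $\alpha$ has positive (resp.\ negative) coefficient, and set
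\[
S_\alpha:=\{\exp Y: Y\in\mathfrak u_\alpha^+\cup\mathfrak u_\alpha^-,\ \|Y\|\le1\}.
\]
This compact symmetric set contains $e$ and generates $G_\alpha$. Indeed, the Lie algebra generated by $\mathfrak u_\alpha^\pm$ is an ideal, because all the other summands of the root space decomposition normalize both $\mathfrak u_\alpha^+$ and $\mathfrak u_\alpha^-$, and this ideal is nonzero and contained in the Lie algebra of $G_\alpha$.

Recall that a group has \emph{Property (T)} if there are a compact subset $Q$ and $\varepsilon>0$ such that $\max_{q\in Q}\|\pi(q)v-v\|\ge\varepsilon\|v\|$ for every vector $v$ of every unitary representation $\pi$ without nonzero invariant vectors. We use it in the following standard form.

\begin{lemma}\label{lem:T}
If $G$ has Property (T), there is $\lambda\in(0,1)$ with the following property. Let $\alpha$ be a simple root and $(\pi,V)$ a unitary representation of $G$ without nonzero $G_\alpha$-invariant vectors. Then for each $v\in V$ there is $s\in S_\alpha$ with $\|\frac12(v+\pi(s)v)\|\le\lambda\|v\|$.
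\end{lemma}

\begin{proof}
There are finitely many simple roots, so we may fix $\alpha$. As a quotient of $G$, the group $G_\alpha$ has Property (T), say with the pair $(Q,\varepsilon)$. By Baire's theorem some power of $S_\alpha$ has interior in $G_\alpha$, so $Q\subseteq S_\alpha^j$ for some $j$. Hence for each $v$ there is $s\in S_\alpha$ with $\|\pi(s)v-v\|\ge\varepsilon\|v\|/j$. Now apply the parallelogram law.
\end{proof}

The next lemma says that inserting elements of $S_\alpha$ into a long element of $A^+$, at well separated places, changes it only by bounded factors at the two ends.

\begin{lemma}\label{lem:words}
There is $c>0$ such that for every simple root $\alpha$, every integer $n\ge1$ and every $b\in A^+$ with $\alpha(b)\ge cn$, we have $(bS_\alpha b)^n\subseteq B_1b^{2n}B_1$.
\end{lemma}

\begin{proof}
By the inverse function theorem, there is $C>1$ such that for $r\le1/C$, each $g\in B_{2r}$ can be written as $\exp Y\exp Z$ with $Y\in\mathfrak n^-$ and $Z\in\mathfrak p$ of norm at most $(C-1)r$. Since
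\[
aga'=\exp(\Ad(a)Y)\;aa'\;\exp(\Ad(a')^{-1}Z),
\]
it follows from \eqref{eq:contract} that
\begin{equation}\label{eq:product}
(B_raB_r)(B_ra'B_r)\subseteq B_{Cr}\,aa'\,B_{Cr}\qquad(a,a'\in A^+,\ r\le1/C).
\end{equation}

Take $c:=\log C$ and $r_j:=C^{j-n}$. Both $\Ad(b^{-1})$ on $\mathfrak u_\alpha^+$ and $\Ad(b)$ on $\mathfrak u_\alpha^-$ have norm at most $e^{-\alpha(b)}\le r_0$. So for $s\in S_\alpha$, one of $b^{-1}sb$ and $bsb^{-1}$ lies in $B_{r_0}$. As $bsb=b^2(b^{-1}sb)=(bsb^{-1})b^2$, we get $bS_\alpha b\subseteq B_{r_0}b^2B_{r_0}$. By \eqref{eq:product} and induction, $(bS_\alpha b)^j\subseteq B_{r_j}b^{2j}B_{r_j}$ for $1\le j\le n$. Finally, $r_n=1$.
\end{proof}

\section{Proof of the main theorem}

We prove the following more general statement.

\begin{theorem}\label{thm:general}
Suppose that $G$ has Property (T). Let $\Gamma<G$ be a discrete subgroup of infinite covolume whose projection to each simple factor is unbounded, and let $\mu$ be a probability measure whose support generates $\Gamma$ as a group. Then every $\mu$-stationary probability measure on $G/P$ is singular with respect to $m_K$.
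\end{theorem}

This contains Theorem \ref{thm:main}: a bounded subgroup of a noncompact simple factor preserves an inner product on its Lie algebra, and so is not Zariski-dense in that factor.

Fix $G$, $\Gamma$ and $\mu$ as in Theorem \ref{thm:general}. Put $X:=\Gamma\backslash G$, and let $\vol$ be the Haar measure on $X$, which is invariant under right translations.

\subsection{Recurrence on $\Gamma\backslash G$}

\begin{proposition}\label{prop:rec}
Suppose that there is a $\mu$-stationary probability measure $\nu\ll m_K$. Then for every nontrivial product $L$ of simple factors, the set of $L$-recurrent points of $X$ is not null.
\end{proposition}

\begin{proof}
Let $\Omega$ be the exponential of a closed ball about $0$ in $\mathfrak n^-$. As the radius grows, $m_K(k\Omega P)=m_K(\Omega P)$ tends to $1$, uniformly in $k\in K$. Since $\nu\ll m_K$, we can fix the radius so that
\[
\nu(k\Omega P)\ge\tfrac12\qquad\text{for all }k\in K.
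\]
Put $Q:=K\Omega$, and consider the decreasing sequence of $\sigma$-compact subsets of $G/P$ given by
\[
W_j:=\{qP: q\in Q,\text{ and }qa\in\Gamma Q\text{ for some }a\in A^+\text{ with }\ell(a)\ge j\}.
\]
If $gP\in\bigcap_jW_j$, then $\Gamma g$ is $L$-recurrent. Indeed, let $q_j,a_j$ witness that $gP\in W_j$. Then $g=q_jp_j$ with $p_j$ in the compact set $P\cap Q^{-1}g$, so the points $\Gamma ga_j=\Gamma q_ja_j\,(a_j^{-1}p_ja_j)$ stay in a compact set. It is therefore enough to show that $\nu(W_j)\ge\frac12$ for all $j$. For then $m_K(\bigcap_jW_j)>0$, and the preimage of $\bigcap_jW_j$ in $G$ has positive Haar measure.

Fix $j$ and define $\varphi(\gamma):=\nu(\gamma^{-1}W_j)$ for $\gamma\in\Gamma$. Write $\gamma=k_1ak_2^{-1}$ with $k_1,k_2\in K$ and $a\in A^+$, and suppose that $\ell(a)\ge j$. For $u\in\Omega$, the element $q:=k_1aua^{-1}$ lies in $Q$ by \eqref{eq:contract}, and $qa=\gamma k_2u\in\Gamma Q$. Thus $\gamma k_2uP=qP\in W_j$, and so $\varphi(\gamma)\ge\nu(k_2\Omega P)\ge\frac12$. If instead $\ell(a)<j$, then the projection $\gamma_L$ of $\gamma$ to $L$ lies in a compact set $F\subseteq L$ that depends only on $j$. Hence
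\begin{equation}\label{eq:far}
\varphi(\gamma)\ge\tfrac12\qquad\text{whenever }\gamma_L\notin F.
\end{equation}

We conclude with the minimum principle. The semigroup generated by $\supp\mu$ has unbounded projection to $L$: otherwise the closure of this projection would be a compact subsemigroup of $L$, hence a compact group, containing the projection of $\Gamma$. So there are $n\ge1$ and $\sigma\in\Gamma$ with $\theta:=\mu^{*n}(\sigma)>0$ and $\sigma_L\notin F^{-1}F$. If $\gamma_L\in F$, then $(\gamma\sigma)_L\notin F$, and stationarity and \eqref{eq:far} give
\[
\varphi(\gamma)=\sum_{\gamma'\in\Gamma}\mu^{*n}(\gamma')\,\varphi(\gamma\gamma')\ge\tfrac\theta2+(1-\theta)\inf\varphi.
\]
Together with \eqref{eq:far}, this shows that $\inf\varphi\ge\min\{\frac12,\frac\theta2+(1-\theta)\inf\varphi\}$, which forces $\inf\varphi\ge\frac12$. In particular $\nu(W_j)=\varphi(e)\ge\frac12$.
\end{proof}

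\subsection{Non-recurrence on $\Gamma\backslash G$}\label{sec:nonrec}

Let $G$ act on $L^2(X)$ by $\pi(g)f(x)=f(xg)$. Let $H$ be a maximal product of simple factors, possibly trivial, for which the space $V$ of $H$-invariant vectors in $L^2(X)$ is nonzero. Write $G=H\times L$. Since $\vol(X)=\infty$, the group $L$ is nontrivial. The space $V$ is $G$-invariant because $H$ is normal, and by maximality no simple factor of $L$ fixes a nonzero vector of $V$.

Let $E_r$ be the image of $B_rH$ in $X$. These sets have finite volume. To see this, convolve a nonzero element of $V$ with an approximate identity in $C_c(G)$ to get a nonzero continuous $\psi\in V$. For small $\varepsilon>0$, the set $\{|\psi|>\varepsilon\}$ is nonempty, open, $H$-invariant and of finite volume, and so are its $G$-translates. Finitely many of them cover the image of $B_r$, and therefore cover $E_r$.

\begin{proposition}\label{prop:volume}
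Let $\lambda$ and $c$ be as in Lemmas \ref{lem:T} and \ref{lem:words}. If $n\ge0$ is an integer and $a\in A^+$ satisfies $\ell(a)\ge2cn^2$, then for all $r>0$,
\[
\vol(E_r\cap E_ra^{-1})\le\lambda^n\vol(E_{r+1}).
\]
\end{proposition}

\begin{proof}
We may assume $n\ge1$. Write $a=b^{2n}$ with $b\in A^+$, and choose a simple root $\alpha$ of $L$ with $\alpha(b)\ge cn$. For any $v\in V$, Lemma \ref{lem:T} applied to $\pi(b)v$ gives $s\in S_\alpha$ such that the vector
\[
v':=\tfrac12\bigl(\pi(b^2)v+\pi(bsb)v\bigr)\in V
\]
has norm at most $\lambda\|v\|$. Perform the step $v\mapsto v'$ a total of $n$ times, starting from the indicator function $f\in V$ of $E_{r+1}$. The result $f_n$ has norm at most $\lambda^n\|f\|$, and it is a convex combination of vectors $\pi(w)f$ with $w\in(bS_\alpha b)^n$.

By Lemma \ref{lem:words}, each such $w$ equals $gag'$ for some $g,g'\in B_1$. If $x$ and $xa$ lie in $E_r$, then $y:=xg^{-1}$ and $yw=xag'$ lie in $E_{r+1}$. Hence $\vol(E_r\cap E_ra^{-1})\le\langle\pi(w)f,f\rangle$. Averaging over $w$, we obtain
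\[
\vol(E_r\cap E_ra^{-1})\le\langle f_n,f\rangle\le\lambda^n\|f\|^2=\lambda^n\vol(E_{r+1}).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:nonrec}
The set of $L$-recurrent points of $X$ is null.
\end{corollary}

\begin{proof}
Let $\Lambda$ be the set of $a\in A^+\cap L$ at which all simple roots take integer values. At most $(t+1)^{\dim A}$ elements of $\Lambda$ have $\ell(a)=t$, so by Proposition \ref{prop:volume},
\[
\sum_{a\in\Lambda}\vol(E_r\cap E_ra^{-1})\le\vol(E_{r+1})\sum_{t=0}^\infty(t+1)^{\dim A}\,\lambda^{\lfloor\sqrt{t/(2c)}\rfloor}<\infty.
\]
By the Borel--Cantelli lemma, almost every $x\in X$ has the following property: for each integer $r\ge1$ with $x\in E_r$, only finitely many $a\in\Lambda$ satisfy $xa\in E_r$.

An $L$-recurrent point $x$ does not have this property. Indeed, suppose that $xa_j$ stays in a compact set, with $a_j\in A^+$ and $\ell(a_j)\to\infty$. Define $a_j'\in\Lambda$ by $\alpha(a_j')=\lfloor\alpha(a_j)\rfloor$ for all simple roots $\alpha$ of $L$. Then $\ell(a_j')\to\infty$, and $a_j^{-1}a_j'$ is bounded modulo $H$. So a single $E_r$ contains $x$ and all the points $xa_j'$.
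\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\nu=\nu_{ac}+\nu_s$ be the Lebesgue decomposition of a $\mu$-stationary probability measure with respect to $m_K$. Since $\Gamma$ is countable and preserves the class of $m_K$, the measure $\mu*\nu_{ac}$ is absolutely continuous and $\mu*\nu_s$ is singular. By uniqueness of the decomposition, $\mu*\nu_{ac}=\nu_{ac}$. If $\nu_{ac}$ were nonzero, Proposition \ref{prop:rec} applied to its normalization would contradict Corollary \ref{cor:nonrec}. Hence $\nu=\nu_s$.
\end{proof}

\begin{remark}
Our standing conventions on $G$ cost no generality in Theorem \ref{thm:main}. If $G$ has finitely many components, replace $\mu$ by the law of the first return to $\Gamma\cap G^\circ$, which has the same hitting measure. If $G$ is connected with infinite center $Z$, pass to $G/Z$. The group $\Gamma Z$ is discrete, because the identity component of its closure normalizes, hence centralizes, the Zariski-dense discrete group $\Gamma$. It is not a lattice, since otherwise it would inherit Property (T) and its abelian quotient $\Gamma Z/\Gamma$ would be finite \cite[Chapter 1]{BHV}.
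\end{remark}

\end{document}
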